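\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[vcentermath]{youngtab}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
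\newcommand{\tlo}{\tilde{\omega}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mirabolic RSK correspondence for symmetric subgroups]{Mirabolic and exotic Robinson-Schensted-Knuth correspondence for symmetric subgroups of $\gl(V)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Travkin and Rosso computed the tableaux of a general conormal vector to an orbit on two flags and a vector. We extend their theorem to the orbits of $\Sp(V)$ and of $\gl(V^+)\times\gl(V^-)$ on a partial flag and a vector. One reversible algorithm treats both groups, in any characteristic. For the symplectic group it gives a combinatorial description of the exotic Robinson-Schensted correspondence of Henderson and Trapa, and it contains the correspondence for two partial flags and a vector as a special case.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
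By a theorem of Spaltenstein and Steinberg (see \cite{Sp}, \cite{St}), the Robinson-Schensted correspondence computes the relative position of two general flags in given components of a Springer fiber. Travkin \cite{T} found the analogue for two complete flags and a vector. Rosso \cite{Ro} extended both results to partial flags, where the Robinson-Schensted-Knuth (RSK) correspondence appears.

The mirabolic theorem of Rosso \cite[Theorem 6.2]{Ro} concerns the $\gl(L)$-orbits on triples $(F,F',v)$ of two partial flags and a vector in a space $L$. These orbits are indexed by decorated matrices. A general conormal vector to an orbit determines two tableaux and a partition. This assignment is a bijection, and the theorem computes it by an explicit algorithm.

\subsection{}
The group acting there is a symmetric subgroup of $\gl(L)\times\gl(L)$. We ask the same question for a symmetric subgroup $K\subset\gl(V)$, acting on a partial flag in $V$ and a vector in an irreducible $K$-submodule of $V$. The orthogonal group has the same dimension as the variety of complete flags, so it has infinitely many orbits once a vector is added, and we do not consider it. Two cases remain.

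The first is $K=\Sp(V)$. For complete flags the orbits were classified by Matsuki \cite{Ma}. Henderson and Trapa \cite{HT} showed geometrically that conormal vectors put them in bijection with standard tableaux carrying some extra data. They called this the \emph{exotic Robinson-Schensted correspondence}. As far as we know, no combinatorial description of it has been published.

The second is $K=\gl(V^+)\times\gl(V^-)$, where $V=V^+\oplus V^-$. Here the finiteness of the number of orbits follows from \cite{MWZ}. In both cases, algorithms for complete flags without the vector are known, see Trapa \cite{Tp} and, for the second case, Yamamoto \cite{Y}.

\subsection{}
Theorem \ref{main} solves both cases, for all partial flags and in every characteristic. We encode an orbit by red and blue balls in a square. A single move on these balls is repeated until none is left, and each move writes down one or two letters. The tableau of a general conormal vector is the insertion tableau of the resulting word, and its other invariants are read from the same process. The map so obtained is a bijection onto an explicit set.

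When the flag passes through a Lagrangian subspace containing the vector, the symplectic case becomes the situation of \cite{Ro}, see Corollary \ref{twoflags}. Another special case is the subgroup $\Sp_{2m}\subset\gl_{2m+1}$, which is not symmetric, see Remark \ref{odd}.

\subsection{}
From \cite{T} and \cite{Ro} we take the idea of reducing to a subquotient defined by a cyclic submodule. Our move is a variant of the shadow lines of Viennot \cite{V}, which also underlie those two papers. We do not enlarge $V$ as they do. We remove the vector and exchange the roles of vector and covector on the smaller space, in the spirit of the derivatives of Bernstein and Zelevinsky \cite{BZ}.

Other extensions of the theorem of Spaltenstein and Steinberg are due to Fresse and Nishiyama \cite{FN1}, \cite{FN2} and to Singh \cite{Si}. Nguyen \cite{Ng} has shown that, for two complete flags, replacing the vector by an element of another irreducible representation with finitely many orbits gives only twists and duals of the known correspondences. The exotic correspondences of \cite{NRS} and \cite{RS} come from pairs of isotropic flags and are different from the one in \cite{HT}.

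\section{Flags, Tableaux and Extensions}

We work over an algebraically closed field $k$. A property holds for a \emph{general} point of an irreducible variety if it holds on a dense open subset. We write $v\otimes v^*$ for the operator $w\mapsto v^*(w)v$.

Let $\dim V=d$, and let $\mu=(\mu_1,\ldots,\mu_n)$ be a sequence of nonnegative integers with sum $d$. We denote by $\F^\mu$ the variety of flags $0=F_0\subset\ldots\subset F_n=V$ with $\dim F_i/F_{i-1}=\mu_i$, and we put
$$\nn_F=\{x\in\End(V)\mid xF_i\subset F_{i-1}\text{ for all }i\}.$$
The \emph{jumps} of $F$ are the $i$ with $\mu_i>0$. The \emph{level} of a vector $w\neq0$ is the least $i$ with $w\in F_i$. A direct sum decomposition of $V$ is \emph{adapted} to $F$ if every $F_i$ is the sum of its intersections with the summands, and similarly for a basis. On a subquotient $V'/V''$ we always use the induced flag $(F_i\cap V'+V'')/V''$.

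\subsection{Review of RSK}
As in \cite{Ro}, a \emph{tableau} increases strictly along rows and weakly down columns. A \emph{pair} is a couple $(x,F)$ with $x\in\nn_F$. Its tableau $t(x,F)$ is the one whose entries $\leq i$ fill the Jordan type of $x|_{F_i}$. Let $x$ have Jordan type $\lambda$. As $T$ runs over the tableaux of shape $\lambda$ and content $\mu$, the varieties
$$\F_{x,T}=\{F\in\F^\mu\mid x\in\nn_F,\ t(x,F)=T\}$$
are irreducible and all have the same dimension (see \cite{Sp1}). Hence the variety $\N_T$ of all pairs with tableau $T$ is irreducible.

Let $P(w)$ be the insertion tableau of a word $w$, where a letter bumps the leftmost entry greater than or equal to it. The rule $P(w)\cdot P(w')=P(ww')$ defines an associative product of tableaux. We identify a subset of $\{1,\ldots,n\}$ with an increasing word and with a one-row tableau. The following is the bijective form of the Pieri rule, see \cite{F}, where the tableaux are transposed.

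\begin{lem}\label{pieri}
Fix a partition $\sigma$ and $h\geq0$. Let $I$ run over the $h$-element subsets of $\{1,\ldots,n\}$, and $T$ over the tableaux of shape $\sigma$. Each of the maps $(I,T)\mapsto I\cdot T$ and $(I,T)\mapsto T\cdot I$ is a bijection onto the tableaux whose shape is obtained from $\sigma$ by adding a horizontal strip of $h$ boxes.
\end{lem}

For a complete flag $G$, let $w(F,G)$ be the word whose $s$-th letter is the jump of $F$ on $G_s/G_{s-1}$. It encodes the relative position of $F$ and $G$.

\begin{thm}[{\cite[Theorem 4.1]{Ro}}]\label{classic}
Let $x$ be nilpotent of type $\lambda$, and let $T,Q$ be tableaux of shape $\lambda$. The relative position of a general $(F,G)\in\F_{x,T}\times\F_{x,Q}$ corresponds to $(T,Q)$ under RSK. In particular, if $Q$ is standard, then $P(w(F,G))=T$.
\end{thm}

We will not use the mirabolic results of \cite{T} or \cite{Ro}.

\subsection{Extensions}
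\begin{defn}
An irreducible constructible set of pairs is \emph{$T$-generic} if the union of its $\gl(V)$-translates has the same closure as $\N_T$.
\end{defn}

For example, if $x$ has a single Jordan block and $F$ has set of jumps $I$, then the pair $(x,F)$ alone is $I$-generic.

\begin{lem}\label{word}
For any flag $F$ and complete flag $G$, the set of pairs $(x,F)$ with $x\in\nn_F\cap\nn_G$ is $P(w(F,G))$-generic.
\end{lem}
\begin{proof}
Consider the variety of triples $(x,F,G)$ with $x\in\nn_F\cap\nn_G$. Its irreducible components are the closures of the conormal bundles $C_w=\{w(F,G)=w\}$. It is also the finite union of the irreducible sets $C_{T,Q}$ on which the two tableaux are fixed, so each $\overline{C_w}$ equals some $\overline{C_{T,Q}}$. Theorem \ref{classic} then forces $T=P(w)$.
\end{proof}

Let $U\subset V$, and let $\A'$ and $\A''$ be sets of pairs on $U$ and $V/U$. We denote by $\A'*\A''$ the set of pairs $(x,F)$ on $V$ such that $xU\subset U$ and the induced pairs lie in $\A'$ and $\A''$. The next lemma is a form of the known geometric meaning of the product of tableaux, compare \cite{vL}.

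\begin{lem}\label{product}
If $\A'$ is $T'$-generic and $\A''$ is $T''$-generic, then $\A'*\A''$ is irreducible and $(T'\cdot T'')$-generic.
\end{lem}
\begin{proof}
The flags inducing given flags $F',F''$ on $U$ and $V/U$ form one orbit of $1+\Hom(V/U,U)$. For such a flag $F$, the $x\in\nn_F$ inducing given elements of $\nn_{F'}$ and $\nn_{F''}$ form an affine space under $\nn_F\cap\Hom(V/U,U)$. So, once the types of $F'$ and $F''$ are fixed, passing to the induced pairs is a composite of two affine bundles. It is equivariant for the stabilizer of $U$.

It follows that $\A'*\A''$ is irreducible, and that the closure of the union of its translates depends only on $T'$ and $T''$. We may therefore take for $\A'$ and $\A''$ the sets of Lemma \ref{word}, for flags $(F',G')$ and $(F'',G'')$. Let $G$ be the complete flag through $U$ made of $G'$ and $G''$. Then $\A'*\A''$ consists of the pairs with $F$ inducing $F',F''$ and $x\in\nn_F\cap\nn_G$. Since $w(F,G)=w(F',G')w(F'',G'')$, Lemma \ref{word} gives the result.
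\end{proof}

\section{Mirabolic Flag Varieties for Symmetric Subgroups}

From now on $V$ carries one of two structures, with automorphism group $K$ and a chosen $K$-submodule $E$. Let $\pp\subset\End(V)$ be the orthogonal of $\kk=\operatorname{Lie}K$ for the trace form.

\begin{itemize}
\item In the \emph{symplectic case}, $V$ has a nondegenerate alternating form, $K=\Sp(V)$ and $E=V$. The operators $s\otimes\form{s}{\cdot}$ span $\kk$, so $\pp=\{y\mid\form{yw}{w}=0\text{ for all }w\}$.
\item In the \emph{graded case}, $V=V^+\oplus V^-$, $K=\gl(V^+)\times\gl(V^-)$ and $E=V^\epsilon$ for a sign $\epsilon$. Here $\pp$ consists of the \emph{odd} operators, those which map $V^\pm$ to $V^\mp$. We extend elements of $E^*$ by zero on $V^{-\epsilon}$.
\end{itemize}

In the symplectic case any $y\in\pp$ is self-adjoint. Hence all the forms $\form{y^a\,\cdot}{\cdot}$ are alternating, and every power of $y$ has even rank.

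\subsection{$K$-orbits in $\F^\mu\times E$}
We first recall the $K$-orbits on $\F^\mu$ (see \cite{MO}, \cite{Y}, \cite{MWZ}). We draw an orbit as a \emph{configuration} $M$ of balls at positions $(i,j)\in\{1,\ldots,n\}^2$. Several balls may share a position.

In the symplectic case, $F$ has an adapted basis made of mutually orthogonal couples of \emph{partners} $e,f$ with $\form{e}{f}=\pm1$. To find one, take $e$ of lowest level, take $f$ of lowest level with $\form{e}{f}=1$, and continue in their orthogonal. Put $j^*=n+1-j$. A basis vector of level $i$ whose partner has level $j^*$ gives a ball at $(i,j)$. Thus a configuration is any collection of couples of partner balls, at positions $(i,j)$ and $(j^*,i^*)$. All balls are called \emph{eligible}.

In the graded case, $V$ has an adapted decomposition into graded lines and planes. A line in $V^\pm$ of level $i$ gives a ball at $(i,i)$ with sign $\pm$. A plane has a basis $e^+\in V^+$, $e^-\in V^-$ of vectors of level $j$ whose sum has level $i<j$, and it gives a ball at $(i,j)$. Thus a configuration is any collection of balls with $i\leq j$, the diagonal ones being signed. A ball is \emph{eligible} unless it is diagonal with sign $-\epsilon$.

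In both cases the eligible balls $p$ index a basis $\{e_p\}$ of $E$, and $F$ determines two flags in $E$. In the symplectic case they are $(F_i)$ and $(F_{n-j}^\perp)$. In the graded case they are the projection of $(F_i)$ and $(F_j\cap E)$. The basis is adapted to both flags, and the position of $p$ gives the two levels of $e_p$. In particular the configuration depends only on the orbit of $F$.

We write $(i,j)\leq(i',j')$ if $i\leq i'$ and $j\leq j'$, and $(i,j)\ll(i',j')$ if $i<i'$ and $j<j'$. Balls are compared through their positions.

\begin{defn}
A \emph{decoration} of $M$ is a set $\beta$ of eligible balls such that, if $q\in\beta$ and $p\leq q$ is eligible, then $p\in\beta$. We call the balls of $\beta$ \emph{blue} and the other eligible balls \emph{red}. We let $\D^\mu$ be the set of all $\tlo=(M,\beta)$ with $M$ the configuration of a flag in $\F^\mu$.
\end{defn}

Let $S_\beta\subset E$ be the span of the $e_p$ with $p\in\beta$, and let $S_\beta^0\subset E^*$ be its annihilator. For $v\in E$, let $\beta(v)$ be the smallest decoration with $v\in S_{\beta(v)}$. Let $H\subset K$ and $\hh\subset\kk$ be the stabilizers of $F$.

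\begin{lem}\label{orbits}
For every $v\in E$ we have $\hh v=S_{\beta(v)}$, and $Hv$ is open in this space. If $v^*\in E^*$ vanishes on $S_\beta$ and on no larger $S_{\beta'}$, then $Hv^*$ is open in $S_\beta^0$.
\end{lem}
\begin{proof}
Each $S_\beta$ is a sum of intersections of members of the two flags in $E$, so it is stable under $H$ and $\hh$.

In the graded case $H$ is the group of units of the algebra $\hh$. For eligible $p\leq q$, consider the operator sending $e_q^\pm$ to $e_p^\pm$ and killing the other summands, where a missing vector is read as $0$. It lies in $\hh$. So the image of $\hh$ in $\End(E)$ is spanned by the matrix units $e_q\mapsto e_p$ with $p\leq q$, and both statements follow.

In the symplectic case, for basis vectors $s,s'$ at $(i,j)$ and $(i',j')$, write $s\sim s'$ if $i+j'\leq n+1$ and $i'+j\leq n+1$. This says that the ball of $s'$ is $\leq$ the ball of the partner of $s$. Then $\hh$ is spanned by the operators
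$$s'\otimes\form{s}{\cdot}+s\otimes\form{s'}{\cdot}\quad(s\sim s',\ s\neq s'),\qquad s\otimes\form{s}{\cdot}\quad(s\sim s).$$
Each is tangent to a root subgroup or a torus contained in $H$, so $\hh=\operatorname{Lie}H$.

Let $\xi\in V^*$ vanish on $\hh v$, and suppose that $\xi(s')\form{s}{v}\neq0$ for some $s\sim s'$. Then also $\xi(s)\form{s'}{v}\neq0$. Hence $\xi(s)\form{s}{v}$ and $\xi(s')\form{s'}{v}$ are both nonzero. But adding the two inequalities shows that $s\sim s$ or $s'\sim s'$, which is a contradiction. So $\xi$ vanishes on $S_{\beta(v)}$. This proves $\hh v=S_{\beta(v)}$, and therefore $Hv$ is open in it. The last statement follows by identifying $V^*$ with $V$, since taking orthogonals permutes the spaces $S_\beta$.
\end{proof}

A vector space contains at most one open orbit, so we get the following. For complete flags in the symplectic case it is contained in \cite{Ma} and \cite{HT}.

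\begin{prop}
The $K$-orbits in $\F^\mu\times E$ are indexed by $\D^\mu$. The orbit $\Omega_{M,\beta}$ consists of the $(F,v)$ such that $F$ has configuration $M$ and $\beta(v)=\beta$.
\end{prop}

\subsection{Conormal Bundles and Their Invariants}
The zero fiber of the moment map on $T^*(\F^\mu\times E)$ is
$$Y=\{(F,v,x,v^*)\mid v\in E,\ v^*\in E^*,\ x\in\nn_F,\ y:=x+v\otimes v^*\in\pp\}.$$
The proof of Lemma \ref{orbits} shows that the orbit maps are separable. So the part $Y_{\tlo}$ of $Y$ over $\Omega_{\tlo}$ is the conormal bundle of that orbit, and the closures $\overline{Y_{\tlo}}$ are the irreducible components of $Y$.

Fix $(F,v,v^*)$. Since $\nn_F+\pp$ is the orthogonal of $\hh$, Lemma \ref{orbits} gives
\begin{equation}\label{solv}
(F,v,x,v^*)\in Y\text{ for some }x\iff v^*\in S^0_{\beta(v)}.
\end{equation}
Now fix $v\neq0$ and $x$ instead. There is at most one $v^*\in E^*$ with $y\in\pp$, and it exists exactly when
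\begin{equation}\label{cond}
\begin{cases}
\form{xw}{w}=0\text{ for all }w\in v^\perp&\text{(symplectic case),}\\
\text{the map }V\to V/kv\text{ induced by }x\text{ is odd}&\text{(graded case).}
\end{cases}
\end{equation}
In the symplectic case this holds because a quadratic form vanishes on $v^\perp$ if and only if it is divisible by $\form{v}{\cdot}$.

For a point of $Y$ we set $U=k[x]v=k[y]v$. This subspace is isotropic in the symplectic case and graded in the graded case. Accordingly we set $W=U^\perp/U$ or $W=V/U$. Then $W$ has a structure of the same kind as $V$. The operators $x$ and $y$ agree on $V/U$, and they induce an element $x_W$ of the space $\pp$ attached to $W$.

\begin{lem}\label{vanish}
We have $v^*(U)=0$, so that $x=y$ on $U$.
\end{lem}
\begin{proof}
Since $x$ is nilpotent,
$$z^d=\det(z-y)+\det(z-y)\sum_{a\geq0}v^*(y^av)z^{-a-1}.$$
In the symplectic case $y$ is nilpotent on $V/U$, hence on $V/U^\perp\simeq U^*$, hence on $U$. So $\det(z-y)=z^d$ and the sum vanishes. In the graded case $v^*(y^av)=0$ for odd $a$. The first term on the right involves only exponents congruent to $d$ modulo $2$, and the second involves only the other exponents. So again the sum vanishes.
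\end{proof}

An odd nilpotent operator has a Jordan basis of homogeneous vectors. Its \emph{type} is a signed partition, in which each part has the sign of the vector generating the block. The \emph{signature} of a signed partition is the graded dimension of the underlying space.

\begin{defn}
Let $\TT$ be the set of $\bt=(\lambda,\theta)$ such that $|\lambda|=d$, $\lambda/\theta$ is a horizontal strip, and the following holds with $h=d-|\theta|$.
\begin{itemize}
\item In the symplectic case, $\theta$ has exactly $h$ columns of odd length.
\item In the graded case, $\theta$ is signed, and adjoining to it a part $h$ of sign $\epsilon$ gives the signature $(\dim V^+,\dim V^-)$.
\end{itemize}
\end{defn}

To a point of $Y$ we attach the Jordan type $\lambda$ of $x$ and the type $\theta$ of $x$ on $V/U$. Then $(\lambda,\theta)\in\TT$, with $h=\dim U$. Indeed, a cyclic submodule or quotient changes the Jordan type by a horizontal strip. In the symplectic case, $\theta$ is obtained in this way from the type of $x_W$, whose columns all have even length.

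\begin{defn}\label{geom}
Let $\bt(\tlo)$ and $T(\tlo)$ be the values of $(\lambda,\theta)$ and of $t(x,F)$ at a general point of $Y_{\tlo}$. We call $\tlo\mapsto(\bt(\tlo),T(\tlo))$ the \emph{mirabolic RSK correspondence for $K$}.
\end{defn}

\begin{lem}\label{generic}
The pairs $(x,F)$ coming from $Y_{\tlo}$ form a $T(\tlo)$-generic set.
\end{lem}
\begin{proof}
Let $T=T(\tlo)$ have shape $\lambda$. Let $Z$ be the variety of triples $(v,x,v^*)$ with $y\in\pp$ and $x$ of type $\lambda$. A dense open subset of $Y_{\tlo}$ maps to $Z$; let $Z_{\tlo}$ be the closure of its image. The points of $Y$ over $Z_{\tlo}$ with tableau $T$ form the pullback of the homogeneous fibration of $\N_T$ over the nilpotent orbit. This set is irreducible and contains a dense subset of $Y_{\tlo}$, so it is dense in the component $\overline{Y_{\tlo}}$. The translates of its pairs fill $\N_T$.
\end{proof}

\section{Combinatorial Description of the Correspondence}

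\subsection{The Algorithm}

\begin{defn}\label{step}
Let $(M,\beta)$ be a decorated configuration with $\beta\neq\emptyset$. List the maximal positions of blue balls as
$$(i_1,j_1),\ldots,(i_r,j_r),\qquad i_1<\ldots<i_r,\quad j_1>\ldots>j_r.$$
A \emph{step} consists of the following operations.
\begin{itemize}
\item Remove one blue ball from each of these positions. Put a \emph{new ball} at $(i_c,j_{c+1})$ for each $c<r$.
\item In the symplectic case, also remove the partners of the removed balls, and add partners for the new balls. We do not count these partners as new balls. Record $i_r$ in a set $I$ and $j_1^*$ in a set $J$.
\item In the graded case, if $i_r<j_r$, put one more new ball at $(i_r,i_r)$, with sign $-\epsilon$. Record $j_1$ in $I$, and replace $\epsilon$ by $-\epsilon$. The set $J$ stays empty.
\item Repaint: an eligible ball $p$ is now blue if and only if $p\ll(i_c,j_c)$ for some $c$.
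\end{itemize}
A \emph{round} starts with $I=J=\emptyset$ and performs steps as long as there are blue balls. Its output is $(I,J,M')$, where $M'$ is the remaining configuration.
\end{defn}

Two partners are always comparable, so the removed blue balls belong to different couples and the step is well defined.

\begin{defn}\label{algo}
The input is $\tlo\in\D^\mu$.
\begin{itemize}
\item Apply a round to $\tlo$, and call the recorded sets $I_1,J_1$.
\item While balls remain, paint all eligible balls blue and apply another round. In the graded case, try both starting signs and keep a round with the larger number of steps. Call the recorded sets $I_2,J_2,\ldots,I_m,J_m$.
\item Let $T=P(I_1I_2\cdots I_mJ_m\cdots J_2J_1)$, and let $\lambda$ be its shape.
\item In the symplectic case, let $\theta$ be the shape of $P(I_2\cdots I_mJ_m\cdots J_2J_1)$. In the graded case, let $\theta$ have parts $|I_2|,\ldots,|I_m|$, each with the starting sign of its round.
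\end{itemize}
The output is $((\lambda,\theta),T)$.
\end{defn}

\begin{thm}\label{main}
In both the symplectic and the graded case, and for every $\tlo\in\D^\mu$, the output of the algorithm is the element $(\bt(\tlo),T(\tlo))$ of Definition \ref{geom}. Moreover, this correspondence is a bijection
$$\D^\mu\longleftrightarrow\{((\lambda,\theta),T)\mid(\lambda,\theta)\in\TT,\ T\text{ a tableau of shape }\lambda\text{ and content }\mu\}.$$
\end{thm}

Two examples are worked out in Appendix \ref{append}.

\subsection{Proof of Theorem \ref{main}}
We first show that a round can be undone. We then find the geometric meaning of its output, and use it to compute the tableau.

For a given step, define a set of positions
$$D=\begin{cases}\{(i,j)\mid i<i_r,\ j<j_1\}&\text{(symplectic case),}\\ \{(i,j)\mid j<j_1\}&\text{(graded case).}\end{cases}$$
It depends only on the recorded letters. The new balls lie in $D$ and are pairwise incomparable. After the step, for an eligible ball $p$,
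\begin{equation}\label{blue}
p\text{ is blue}\iff p\in D\text{ and there is no new ball }q\leq p.
\end{equation}
To see this, let $p$ be at $(i,j)$. Both sides fail if $j\geq j_1$. Otherwise let $c$ be the largest index with $j<j_c$, so that $p$ is red exactly when $i\geq i_c$. For $c<r$, this is equivalent to the existence of a new ball $q\leq p$. For $c=r$, it means that $p\notin D$ in the symplectic case. In the graded case it means that $i_r\leq i\leq j<j_r$, so that the new ball at $(i_r,i_r)$ exists and is $\leq p$.

\begin{lem}\label{round}
A round is a bijection from decorated configurations to triples $(I,J,M')$, where $M'$ is any configuration and $I,J\subset\{1,\ldots,n\}$. The only restriction is $|I|=|J|$ in the symplectic case and $J=\emptyset$ in the graded case. Here all dimensions and contents are taken together, and the starting sign is fixed.
\end{lem}
\begin{proof}
Suppose we are given the recorded letters of a step and a decorated configuration whose blue balls all lie in $D$. We show that they come from exactly one decorated configuration. By \eqref{blue}, the new balls must be at the minimal red positions in $D$. List these with increasing first coordinate.

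In the symplectic case, together with the recorded letters they determine all the $i_c$ and $j_c$. In the graded case only the last one in the list can be diagonal. If it is, it must be $(i_r,i_r)$. If there is no diagonal one, we must have $i_r=j_r$. Again all the $i_c$ and $j_c$ are determined.

In every case the $i_c$ increase strictly and the $j_c$ decrease strictly. Remove one eligible ball from each listed position and add one at each $(i_c,j_c)$, together with partners or with the earlier sign. Paint blue the eligible balls that are $\leq$ some $(i_c,j_c)$. By \eqref{blue}, this is the required preimage.

Finally, the blue balls all lie in $D$ exactly when there is no next step, or the next step records a strictly smaller letter in $I$ and, in the symplectic case, a strictly larger one in $J$. So the sequences of recorded letters are arbitrary strictly monotone sequences.
\end{proof}

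\begin{defn}
Let $Y(I,J,M')$ be the set of points of $Y$ at which $F$ has set of jumps $I$ on $U$, configuration $M'$ on $W$ and, in the symplectic case, set of jumps $J$ on $V/U^\perp$.
\end{defn}

All these jumps have dimension one, because $x$ has a single Jordan block on $U$ and on $V/U^\perp$.

\begin{lem}\label{derive}
If the round applied to $\tlo$ has output $(I,J,M')$, then a general point of $Y_{\tlo}$ lies in $Y(I,J,M')$.
\end{lem}
\begin{proof}
We use induction on $d$. The case $\beta=\emptyset$ is clear. Otherwise let $(\bar M,\bar\beta)$ be the result of the first step, and let $e_1,\ldots,e_r\in E$ be the basis vectors of the removed blue balls. We may work at the point $(F,v)$ with $v=e_1+\ldots+e_r$.

Put $\bar V=v^\perp/kv$ in the symplectic case. Put $\bar V=V/kv$, with chosen sign $-\epsilon$, in the graded case. Objects attached to $\bar V$ carry a bar. Let $S_D\subset\bar E$ be the span of the basis vectors of the eligible balls in $D$.

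\begin{claim}
The flag $\bar F$ has configuration $\bar M$. Let $\bar v^*\in\bar E^*$ be any functional equal to $-1$ on the basis vectors of the new balls and to $0$ on the other basis vectors of $S_D$. Then there is a linear map $x\mapsto(\bar v,\bar x)$ from the conormal space at $(F,v)$ onto
\begin{equation}\label{target}
\{(\bar v,\bar x)\in S_D\times\nn_{\bar F}\mid\bar x+\bar v\otimes\bar v^*\in\bar\pp\}
\end{equation}
such that $k[\bar x]\bar v=U/kv$.
\end{claim}

\emph{Symplectic case.} Let $f_c$ be the partner of $e_c$, normalized by $\form{e_c}{f_c}=1$. The vector $v$ has level $a=i_r$, and $f=f_1$ has level $b=j_1^*$. For $c<r$ set
$$e'_c=e_1+\ldots+e_c,\qquad f'_c=f_c-f_{c+1}.$$
These vectors lie in $v^\perp$, have levels $i_c$ and $j_{c+1}^*$, and satisfy $\form{e'_c}{f'_{c'}}=\delta_{cc'}$. Let $V_0$ be spanned by them and by the basis vectors not involved in the step. The changes of basis are triangular with respect to levels, so the new basis is adapted to $F$, and so is
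$$V=kv\oplus V_0\oplus kf.$$
Identifying $V_0$ with $\bar V$, we see that $\bar F$ has configuration $\bar M$, the new balls being those of the $e'_c$.

The functional $\form{f}{\cdot}|_{V_0}$ is $-1$ on each $e'_c$ and $0$ on the other basis vectors. We may add to $f$ any $w_0\in V_0\cap F_b$, and replace $V_0$ by $\{w+\zeta(w)v\}$ for any functional $\zeta$ vanishing on $\bar F_{a-1}$. The decomposition remains adapted, and the functional changes by $\form{w_0}{\cdot}-\zeta$. This is an arbitrary functional vanishing on $\bar F_{a-1}\cap\bar F_b^\perp=S_D$. So we may assume $\form{f}{\cdot}|_{V_0}=\bar v^*$.

For $x\in\nn_F$ and $w\in V_0$, write
$$xv=\bar v+\gamma f,\qquad xw=\eta(w)v+\bar xw+\psi(w)f,$$
with $\bar v,\bar xw\in V_0$. Then $\bar v\in\bar F_{a-1}$, $\bar x\in\nn_{\bar F}$ and $\psi(\bar F_b)=0$. Condition \eqref{cond} at the vector $v$ says that $\gamma=0$. Given this, for $s\in k$,
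$$\form{x(sv+w)}{sv+w}=s\big(\form{\bar v}{w}-\psi(w)\big)+\form{\bar xw}{w}+\psi(w)\bar v^*(w).$$
So \eqref{cond} holds exactly when $\gamma=0$, $\psi=\form{\bar v}{\cdot}$ and $\bar x+\bar v\otimes\bar v^*\in\bar\pp$. In that case $(\bar v,\bar x)$ lies in \eqref{target}. Conversely, these formulas with $\eta=0$ and $xf=0$ lift any element of \eqref{target} to a conormal vector.

\emph{Graded case.} Let $f_c\in V^{-\epsilon}$ be the second basis vector of the $c$-th removed ball, when that ball is not diagonal. For these $c$ set
$$e'_c=e_1+\ldots+e_c,\qquad f'_c=f_1+\ldots+f_c.$$
The sum of the removed summands has an adapted basis formed by the vectors $e'_c+f'_c$, of level $i_c$, and the vectors $e_c+\ldots+e_r$ for $1\leq c\leq r$, of level $j_c$. In particular $v$ belongs to this basis and has level $a=j_1$.

Modulo $v$ we have $e'_c=-(e_{c+1}+\ldots+e_r)$. So for $c<r$ the vectors $e'_c,f'_c$ give a ball of $\bar F$ at $(i_c,j_{c+1})$. If $i_r<j_r$, the vector $f'_r$ gives a ball at $(i_r,i_r)$ with sign $-\epsilon$. Thus $\bar F$ has configuration $\bar M$.

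Let $\xi\in V^*$ be the coordinate along $v$ in this basis, extended by zero on the other summands. Then $\xi(v)=1$, $\xi(F_{a-1})=0$ and $\xi(f'_c)=-\xi(e'_c)=-1$. We may add to $\xi$ any functional on $\bar V$ vanishing on $\bar F_{a-1}$. Since $\bar F_{a-1}\cap\bar E=S_D$, we may assume that $\xi$ restricts to $\bar v^*$ on $V^{-\epsilon}=\bar E$.

The decomposition $V=kv\oplus V_0$ with $V_0=\ker\xi$ is adapted to $F$. Identify $V_0$ with $\bar V$. For $x\in\nn_F$ and $w\in V_0$, write
$$xv=\bar v,\qquad xw=\eta(w)v+\bar xw,$$
so that $\bar v\in\bar F_{a-1}$ and $\bar x\in\nn_{\bar F}$. The induced map $V\to\bar V$ is $w\mapsto\bar x\bar w+\xi(w)\bar v$. If it is odd, then $\bar v\in\bar E$. When $\bar v\in\bar E$, the component of $\xi$ on $V^\epsilon$ contributes an odd map. So \eqref{cond} holds exactly when $\bar v\in\bar E$ and $\bar x+\bar v\otimes\bar v^*$ is odd. Taking $\eta=0$ lifts any element of \eqref{target}.

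In both cases, if $sv+w\in U$ with $w\in V_0$, then the class of $x(sv+w)$ in $\bar V$ is $s\bar v+\bar xw$. Hence $U/kv=k[\bar x]\bar v$, and the claim is proved.

\smallskip
We now choose $\bar v^*$ to be $1$ on all basis vectors outside $S_D$. By \eqref{blue}, it vanishes on $S_{\bar\beta}$ and on no larger $S_{\beta'}$. Consider
$$B=\{(\bar v,\bar x,\phi)\in S_{\bar\beta}\times\nn_{\bar F}\times S_{\bar\beta}^0\mid\bar x+\bar v\otimes\phi\in\bar\pp\}.$$
By \eqref{solv}, $B$ is an affine bundle over $S_{\bar\beta}\times S^0_{\bar\beta}$, and its fiber over $\phi=\bar v^*$ is exactly the space \eqref{target}. The part of $\bar Y_{\bar M,\bar\beta}$ lying over $\bar F$ is a dense open subset of $B$.

By induction, a dense open $\bar H$-stable subset of $B$ lies in $\bar Y(\bar I,\bar J,M')$, where $\bar I,\bar J$ consist of the letters recorded after the first step. The orbit $\bar H\bar v^*$ is open in $S^0_{\bar\beta}$ by Lemma \ref{orbits}. So this subset meets \eqref{target}, and it therefore contains the image of a general conormal vector at $(F,v)$.

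As $U/kv=\bar U$, we have $W=\bar W$, with the same flag. The jumps on $U$ are those on $\bar U$ together with $a$. In the symplectic case, the jumps on $V/U^\perp$ are those on $\bar V/\bar U^\perp$ together with $b$. These are the letters recorded by the first step.
\end{proof}

We write $T(M')$ and $\theta(M')$ for the invariants of the empty decoration $(M',\emptyset)$.

\begin{lem}\label{strata}
The set $Y(I,J,M')$ is irreducible. At a general point of it, $x_W$ has type $\theta(M')$, the pair induced on $V/U$ has tableau $T(M')\cdot J$, and
$$t(x,F)=I\cdot T(M')\cdot J.$$
\end{lem}
\begin{proof}
We may assume $h=|I|>0$. By Lemma \ref{vanish}, the vectors $u_c=x^cv$ with $0\leq c<h$ form a basis of an isotropic subspace, or are independent homogeneous vectors of alternating signs. The connected group $K$ acts transitively on such sequences. So we fix the sequence, and study the part $\E_0$ of $Y(I,J,M')$ lying over it.

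This fixes the filtration $U\subset U^\perp\subset V$ or $U\subset V$. It also fixes the pair on $U$. In the symplectic case it fixes the pair on $V/U^\perp$ as well, since there $x$ is the adjoint of $x|_U$. Let $\E$ be the set of \emph{all} pairs $(x,F)$ that preserve the filtration, induce these fixed pairs, and induce on $W$ a pair coming from $Y_{M',\emptyset}$. By Lemmas \ref{product} and \ref{generic}, $\E$ is irreducible and its general point has the stated invariants. The subset $\E_0\subset\E$ is defined by \eqref{cond}.

To compare them, we let the structure on $V$ vary. In the graded case, let $\Sigma$ be the variety of gradings of $V$ for which $U$ is graded and which induce the given gradings on $U$ and $W$. In the symplectic case, let $\Sigma$ be the variety of alternating forms that agree with the given one on $U\times V$ and on $U^\perp\times U^\perp$.

Let $N\subset\gl(V)$ be the group acting trivially on the successive quotients of the filtration. It preserves $\E$. It is transitive on $\Sigma$, because every structure in $\Sigma$ admits a compatible splitting of the filtration. The stabilizer $N\cap K$ is the unipotent radical of a parabolic subgroup of $K$, so it is connected. Let $\tilde\E\subset\E\times\Sigma$ be the $N$-stable subset on which \eqref{cond} holds. We describe its fiber over $(x,F)\in\E$.

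\emph{Graded case.} Condition \eqref{cond} says that $\phi\mapsto\phi x$ is odd on the functionals vanishing at $v$. Let $\zeta\in V^*$ satisfy $\zeta(u_c)=\delta_{c,h-1}$. Then $\zeta,\zeta x,\ldots,\zeta x^{h-1}$ form a basis of a complement to $W^*$ in $V^*$. The functionals vanishing at $v$ are spanned by $W^*$ and all of these but the last.

So we get a point of the fiber by declaring $\zeta x^c$ to be homogeneous, with the sign of $u_{h-1-c}$. Every point of the fiber arises in this way, as one sees by choosing $\zeta$ homogeneous.

\emph{Symplectic case.} Fix $e\in V$ with $\form{u_c}{e}=\delta_{c,h-1}$. Then $e,xe,\ldots,x^{h-1}e$ form a basis of a complement to $U^\perp$. The space $v^\perp$ is spanned by $U^\perp$ and all of these but the last. For a form $\sigma\in\Sigma$, the quadratic form $\sigma(xw,w)$ vanishes automatically on $U^\perp$. So \eqref{cond} amounts to
$$\sigma(xw,x^ce)=\sigma(w,x^{c+1}e),\qquad\sigma(x^{c+1}e,x^ce)=0,$$
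$$\sigma(x^{c+1}e,x^{c'}e)=\sigma(x^ce,x^{c'+1}e),$$
for $w\in U^\perp$ and $0\leq c,c'\leq h-2$. The solutions are
$$\sigma(w,x^ce)=\zeta(x^cw),\qquad\sigma(x^ce,x^{c'}e)=0\qquad(0\leq c,c'<h),$$
where $\zeta$ is any functional on $U^\perp$ with $\zeta(u_c)=\delta_{c,h-1}$. For $w\in U$ these values agree with the prescribed ones, because $x$ acts on $V/U^\perp$ as the adjoint of $x|_U$.

In both cases $\tilde\E$ maps onto $\E$, and it is the image of the product of $\E$ with an affine space of functionals $\zeta$. So $\tilde\E$ is irreducible. It maps equivariantly to the homogeneous space $\Sigma$, whose stabilizers are connected, and hence the fiber $\E_0$ is irreducible too. Moreover $N\E_0=\E$, so $\E_0$ meets every nonempty $N$-stable open subset of $\E$. The invariants in the statement are constant on $N$-orbits, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
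Let the first round have output $(I,J,M')$. By Lemmas \ref{derive} and \ref{strata}, the irreducible component $\overline{Y_{\tlo}}$ lies in the irreducible set $\overline{Y(I,J,M')}$. So the two are equal, and
\begin{equation}\label{rec}
T(\tlo)=I\cdot T(M')\cdot J,\qquad
\theta(\tlo)=\begin{cases}\text{shape of }T(M')\cdot J&\text{(symplectic case),}\\ \theta(M')&\text{(graded case).}\end{cases}
\end{equation}

Next suppose that all eligible balls of a configuration $M$ are blue. Then $v^*=0$ by \eqref{solv}, so $x$ runs over $\nn_F\cap\pp$, as it does for the empty decoration. Hence the two decorations have the same tableau. The number of steps of the round is $\dim k[x]v$, for general $x\in\nn_F\cap\pp$ and general $v\in E$.

Let $h$ be the size of the largest Jordan block of $x$. In the symplectic case the round has $h$ steps. In the graded case it has at most $h$ steps, with equality exactly when some block of size $h$ has the starting sign. When there are $h$ steps, $U$ is free over $k[x]/(x^h)$, so it is a direct summand of $V$, and a graded one in the graded case. The type of $x$ is then obtained from its type on $V/U$ by adjoining the part $h$, with the starting sign in the graded case. Applying \eqref{rec} to each round in turn proves the first statement.

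We prove bijectivity by induction on $d$, for all contents, signatures and signs at once. The case $d=0$ is trivial. Decorations $\beta\neq\emptyset$ give exactly the invariants with $h=d-|\theta|>0$.

For $h>0$, the induction hypothesis identifies the configurations $M'$ with the data $(\theta(M'),T(M'))$. Here $\theta(M')$ is any partition of $d-2h$ with even columns, or any signed partition of the appropriate signature. Bijectivity now follows from \eqref{rec} and Lemmas \ref{round} and \ref{pieri}. In the symplectic case we apply Lemma \ref{pieri} twice. We also use that a partition with $h$ odd columns arises in exactly one way by adding a horizontal strip to a partition with even columns, and that this strip has $h$ boxes.

It remains to treat $((\lambda,\theta),T)$ with $|\theta|=d$. Choose a largest part of $\theta$, call its size $h$, and let $\theta^-$ be $\theta$ with this part removed. In the graded case, take the sign of this part as $\epsilon$; the invariants of empty decorations do not depend on $\epsilon$. By the argument with direct summands, $(M,\emptyset)$ has invariants $((\lambda,\theta),T)$ if and only if $M$ with all eligible balls blue has invariants $((\lambda,\theta^-),T)$.

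We already know that exactly one $(M,\beta)$ has the latter invariants. By \eqref{solv}, it is enough to show that $v^*=0$ at a general point of $Y_{M,\beta}$. At such a point $x^h=0$ and $\dim U=h$. With $u_c=y^cv$, we get
$$y^h=y^h-x^h=\sum_{c=0}^{h-1}u_c\otimes v^*x^{h-1-c}.$$
So $y^hV\subset U$, and $v^*(w)$ is the coefficient of $u_{h-1}$ in $y^hw$.

In the graded case, for $w\in E$ the vectors $y^hw$ and $u_{h-1}$ have opposite signs, so this coefficient is zero. In the symplectic case, $y$ has a single Jordan block on $U$, so $y^h\neq0$ would give $\rk y^{h+1}=\rk y^h-1$. Both ranks are even, so $y^h=0$. In both cases $v^*=0$, which completes the proof.
\end{proof}

\begin{rem}
Two orbits have the same $\bt$ if and only if they have the same variety $Z_{\tlo}$, in the notation of the proof of Lemma \ref{generic}. Indeed, $Z_{\tlo}$ determines $\bt(\tlo)$. Conversely, the $\F_{x,T}$ all have the same dimension, so every tableau of shape $\lambda$ and content $\mu$ gives a component of $Y$ over $Z_{\tlo}$. By the theorem, these are all the components with the given $\bt$. Thus the correspondence records the image of the conormal bundle in the space of triples $(v,x,v^*)$, together with a component of the fiber. In the symplectic case with $\mu=(1,\ldots,1)$, it is the correspondence of \cite{HT}, up to notation.
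\end{rem}

\section{Two Special Cases}

Let $F$ and $F'$ be partial flags with $n$ and $n'$ steps in a space $L$, and let $v\in L$. In \cite{Ro}, the orbit of $(F,F',v)$ is indexed by a decorated matrix $(M,\beta)$, which we draw with $M_{ij}$ balls at $(i,j)$. Its conormal vectors are the $(x,x',v^*)$ with $x\in\nn_F$, $x'\in\nn_{F'}$ and $x+x'+v\otimes v^*=0$. We recover from Theorem \ref{main} the three invariants computed in \cite[Theorem 6.2]{Ro}.

\begin{cor}\label{twoflags}
Apply a round to $(M,\beta)$, using only the first and last operations of Definition \ref{step}, and recording $i_r$ in $I$ and $j_1$ in $I'$. Let $(P,Q)$ correspond under RSK to the remaining matrix. Then a general conormal vector satisfies
$$t(x,F)=I\cdot P,\qquad t(x',F')=I'\cdot Q,$$
and the type of $x$ on $L/k[x]v$ is the shape of $P$.
\end{cor}
\begin{proof}
Let $V=L\oplus L^*$ with its standard symplectic form. Define a flag with $n+n'$ steps by $\hat F_i=F_i$ for $i\leq n$ and $\hat F_{n+c}=(F'_{n'-c})^\perp$. Its configuration consists of the balls of $M$ and their partners, and $v$ has decoration $\beta$.

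For a conormal vector at $(\hat F,v)$, the operator $y$ preserves $L$ and agrees with $x$ on $V/L$. Since $y$ is self-adjoint, $y|_L\in\nn_{F'}$. So $(x|_L,-y|_L,v^*|_L)$ is a conormal vector at $(F,F',v)$. Every one arises in this way: extend $y|_L$ by its transpose on $L^*$, and $v^*$ by zero.

The partners have first coordinate greater than $n$, so they never become blue in the first round. The letters of $J$ are greater than $n$ as well. Now delete the entries greater than $n$ in \eqref{rec}. By the same restriction argument for $v=0$ and Theorem \ref{classic}, $T(M')$ becomes $P$. This gives $t(x,F)=I\cdot P$. It also gives the type of $x$ on $L/U$, which is the $n$-th member of the flag on $W$. Exchanging $F$ and $F'$ gives the formula for $t(x',F')$.
\end{proof}

\begin{rem}\label{odd}
In the symplectic case, let $d=2m+2$ and $\mu_1=1$. The group $K$ is transitive on the $(F_1,v)$ with $\form{v}{F_1}\neq0$, with stabilizer $\Sp_{2m}$. So the orbits with $1\in J_1$ correspond to the orbits of $\Sp_{2m}\subset\gl_{2m+1}$ on partial flags in $V/F_1$. The conormal vectors to the latter are the operators induced by $x$ on $V/F_1$. The tableau of a general one is obtained by deleting the letter $1$ from the word of Definition \ref{algo} before inserting. This follows from Lemmas \ref{word} and \ref{generic}, since $\nn_F\cap\nn_G$ maps onto the corresponding space for the flags induced on $V/F_1$.
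\end{rem}

\appendix
\section{Examples of the Correspondence}\label{append}

\subsection{The Symplectic Case}
Let $F$ be the standard complete flag in $k^6$, with
$$\form{e_1}{e_3}=\form{e_2}{e_5}=\form{e_4}{e_6}=1,\qquad v=e_3+e_5.$$
The balls are at $(1,4)$, $(2,2)$, $(3,6)$, $(4,1)$, $(5,5)$, $(6,3)$, and all but the last are blue.
\begin{itemize}
\item The maximal blue balls are $(3,6)$ and $(5,5)$. We record $5$ and $1$. The balls are now $(2,4)$, $(3,5)$, $(4,1)$, $(6,3)$, and the blue ones are $(2,4)$ and $(4,1)$. Notice that $(2,4)$ is the partner of the new ball.
\item The second step records $4$ and $3$. It leaves $(2,1)$ and $(6,5)$, both red. So $I_1=\{4,5\}$ and $J_1=\{1,3\}$.
\item The second round gives $I_2=\{6\}$ and $J_2=\{2\}$.
\end{itemize}
Therefore
$$T=P(456213)=\young(136,25,4),\qquad\theta=\text{shape of }P(6213)=(2,1,1).$$
On the other hand, solving \eqref{cond} gives $xe_1=xe_2=xe_4=0$ and
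$$xe_3=ae_2,\qquad xe_5=-ae_1-be_4,\qquad xe_6=be_2+c(e_3+e_5).$$
For general $a,b,c$, this operator has tableau $T$. On the quotient of $V$ by the plane $k[x]v$ it has rank one, in agreement with $\theta$.

\subsection{The Graded Case}
Let $V^+$ have basis $e,e'$ and let $V^-$ have basis $f,f',g$. Let $F$ be the complete flag of the ordered basis $e+f,\ g,\ e'+f',\ e',\ e$, and let $v=e'$. The balls are $(1,5)$, $(2,2)^-$ and $(3,4)$, and only the last is blue.
\begin{itemize}
\item The first step records $4$, replaces $(3,4)$ by $(3,3)^-$, and paints $(2,2)^-$ blue.
\item The second step records $2$ and ends the round.
\item The later rounds have one step each, and record $5$, $3$ and $1$.
\end{itemize}
Therefore
$$T=P(24531)=\young(135,2,4),\qquad\theta=(1^+,1^-,1^-).$$
Solving \eqref{cond} gives $xe=-xf=ae'$, $xe'=bg$ and $xf'=xg=0$. For $ab\neq0$, this operator has tableau $T$ and vanishes on $V/k[x]v$, as the algorithm predicts.

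\end{document}
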